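\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{P(\N)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\x}{\times}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\rest}{{\restriction}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
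\newtheorem{defn}[thm]{Definition}

\title[Linear $\aleph_1$-additivity]{Linear $\aleph_1$-additivity and productive $\gamma$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orenshtein and Tsaban proved that an unbounded tower of cardinality $\fp$, together with the
finite sets, is a $\gamma$-set. We show that the P-ideal Dichotomy, as well as Martin's Axiom
with $\fc=\aleph_2$, implies that this set is productively $\gamma$, and that increasing unions
of fewer than $\fp$ many $\gamma$-sets are $\gamma$-sets. By forcing, we show that neither
assertion is provable in ZFC. This settles problems of Miller and Tsaban \cite{OPiT} and of
Miller, Tsaban, and Zdomskyy \cite{MTZ}, and establishes the independence of the assertions left
open by Szewczak and W\l{}udecka \cite{SW}.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interplay between two preservation notions.

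\begin{defn}
Let $P$ be a property of topological spaces, and $\kappa$ be an infinite cardinal.
$P$ is \emph{linearly $\kappa$-additive} if a space satisfies $P$ whenever it is the union of a
chain of at most $\kappa$ subspaces satisfying $P$.
A space is \emph{productively $P$} if its product with each space satisfying $P$ satisfies $P$.
\end{defn}

The property we study is due to Gerlits and Nagy \cite{GN}. A family of open sets is an
\emph{$\omega$-cover} of a space $Z$ if each finite subset of $Z$ lies in one of its members.
Write $\liminf_nU_n=\bigcup_m\bigcap_{n\ge m}U_n$. The space $Z$ is a \emph{$\gamma$-space} if
each $\omega$-cover of $Z$ has members $U_1,U_2,\dots$, not necessarily distinct, with
$Z\sub\liminf_nU_n$. Equivalently \cite{GN}, for all $\omega$-covers $\cU_1,\cU_2,\dots$ of $Z$
there are $U_n\in\cU_n$ with $Z\sub\liminf_nU_n$. In the notation of selection principles, this is
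$\mathsf{S}_1(\Omega,\Gamma)$. A \emph{$\gamma$-set} is a $\gamma$-space homeomorphic to a set of
reals.

We identify $\PN$ with the Cantor space, and let $\Fin$ be its subspace of finite sets.
A \emph{tower} of cardinality $\kappa$ is a family $\{x_\alpha:\alpha<\kappa\}$ of distinct
infinite subsets of $\N$, such that $x_\beta\as x_\alpha$ (that is, $x_\beta\sm x_\alpha$ is finite)
for $\alpha<\beta$. It is \emph{unbounded} if no function eventually dominates the increasing
enumerations of all its members. For the cardinals $\fp\le\fb\le\fc$, see \cite{Blass}.

Jordan \cite{Jor08} proved that the $\gamma$-property is linearly $\aleph_0$-additive.
Building on his argument, Orenshtein and Tsaban \cite[Theorem 3.6]{OT} proved that $T\cup\Fin$ is
a $\gamma$-set for each unbounded tower $T$ of cardinality $\fp$. Such towers exist if, and only
if, $\fp=\fb$. Miller, Tsaban, and Zdomskyy \cite{MTZ} showed that $T\cup\Fin$ is productively
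$\gamma$ when $\fp=\aleph_1$. Szewczak and W\l{}udecka \cite{SW} showed that finite products of
such sets are $\gamma$-sets, and reduced their productivity to that of the sets of cardinality
less than $\fp$. The latter remained undecided for $\aleph_1<\fp$. Our main result is the
following.

\begin{thm}\label{main}
Assume the P-ideal Dichotomy, or else $\MA$ and $\fp=\aleph_2$. Then:
\begin{enumerate}
\item For each unbounded tower $T$ of cardinality $\fp$, the set $T\cup\Fin$ is productively $\gamma$.
\item Each set of reals of cardinality less than $\fp$ is productively $\gamma$.
\item A set of reals that is the union of a chain of fewer than $\fp$ many $\gamma$-sets is a $\gamma$-set.
\end{enumerate}
On the other hand, it is consistent with $\fp=\fc=\aleph_2$ that all three assertions fail.
\end{thm}

Thus the theorems of Orenshtein--Tsaban and of Jordan can both be strengthened under standard
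axioms, and some additional axiom is necessary for this. The bound in (2) and (3) is optimal,
since $\fp$ is the least cardinality of a set of reals that is not a $\gamma$-set \cite{GM}.

\medskip

In Section \ref{linsec} we prove a separation theorem for sets of cardinality $\aleph_1$, and
deduce linear $\aleph_1$-additivity. This answers the second part of a problem of Miller and
Tsaban in the positive.

In Section \ref{towsec} we pass to unbounded towers, and prove the first part of Theorem \ref{main}.

In Section \ref{forcesec} we prove the second part, and answer the first part of the
Miller--Tsaban problem in the negative. Using a measurable cardinal, we also show that Martin's
Axiom alone implies none of (1)--(3).

In Section \ref{appsec} we apply the results to function spaces and topological groups, and solve
a problem of Miller, Tsaban, and Zdomskyy.

\subsection{Conventions and known facts}
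Spaces are Tychonoff and nonempty. In ``productively $\gamma$'', the second factor ranges over all
$\gamma$-spaces, metrizable or not. Sets of reals of cardinality less than $\fc$ are
zero-dimensional, and we view them as subspaces of $\PN$. A space is \emph{Hurewicz} if for all
open covers $\cU_1,\cU_2,\dots$ there are finite $\cW_n\sub\cU_n$ such that
$\liminf_n\bigcup\cW_n$ is the whole space. The following facts are used throughout.
\begin{itemize}
\item[(a)] $\gamma$-spaces are Hurewicz, and are preserved by closed subspaces, continuous images,
and finite powers \cite{GN, JMSS}.
\item[(b)] $\gamma$-spaces are preserved by countable increasing unions
(Jordan's Theorem \cite{Jor08}; see \cite[Theorem 2.8]{OT}). Hence, they are preserved by $F_\sigma$
subspaces, by adding countably many points, and by products with countable sets of reals.
\item[(c)] If all finite powers of $Z$ are Lindel\"of, then each $\omega$-cover of $Z$ contains a
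countable $\omega$-cover \cite{GN}.
\item[(d)] Hurewicz spaces are preserved by closed subspaces, continuous images, and products with
compact spaces. If $H\sub\PN$ is Hurewicz, then each $G_\delta$ set containing $H$ contains an
$F_\sigma$ set containing $H$ \cite{JMSS}.
\end{itemize}

$\MA$ is Martin's Axiom for $\aleph_1$ dense sets. It implies $\aleph_1<\fp$.
An ideal $\cI$ of countable subsets of a set $W$, containing the finite sets, is a \emph{P-ideal}
if for all $I_1,I_2,\dots\in\cI$ there is $I\in\cI$ with $I_n\as I$ for all $n$. The
\emph{P-ideal Dichotomy} (PID) \cite{AT, Tod00} asserts that for each P-ideal $\cI$, either $W$
has an uncountable subset whose countable subsets are all in $\cI$, or $W$ is a countable union of
sets with no infinite subset in $\cI$. It follows from the Proper Forcing Axiom, and implies
$\fb\le\aleph_2$ \cite{Tod11}.

\section{Linear $\aleph_1$-additivity of the $\gamma$-property}\label{linsec}

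The simplest increasing unions of uncountable length arise when a small set is added to a
$\gamma$-set, one point at a time. These are the subject of Problem 6.15 in the updated version of
\cite{OPiT}.

\begin{prob}[Miller--Tsaban]\label{MT}
Let $X$ be a $\gamma$-set and $D$ be a set of reals with $|D|<\fp$. Must $X\cup D$ be a
$\gamma$-set? Is this the case under Martin's Axiom, for $|D|=\aleph_1$?
\end{prob}

In this section we use the hypothesis
\begin{equation}\tag{$\star$}
\MA\text{ holds, or else PID holds and }\aleph_1<\fp.
\end{equation}

\begin{thm}\label{lin}
Assume $(\star)$. Let $Z$ be the union of a chain of at most $\aleph_1$ many $\gamma$-subspaces.
If all finite powers of $Z$ are Lindel\"of, then $Z$ is a $\gamma$-space. In particular, the
$\gamma$-property is linearly $\aleph_1$-additive for sets of reals.
\end{thm}

The Lindel\"of assumption is needed, as the discrete space of cardinality $\aleph_1$ shows.

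\begin{thm}\label{prod}
Assume $(\star)$. Each set of reals of cardinality $\aleph_1$ is productively $\gamma$.
\end{thm}

By Theorem \ref{lin} and (b), the second question in Problem \ref{MT} has a positive answer.

\begin{cor}
Assume $\MA$. If $X\sub\R$ is a $\gamma$-set and $D\sub\R$ has cardinality $\aleph_1$, then
$X\cup D$ is a $\gamma$-set.\qed
\end{cor}

Both theorems rest on a statement that does not mention covers.

\subsection{A separation theorem}

\begin{lem}[folklore]\label{plem}
Let $A\sub\PN$, and $\cL$ be a family of compact subsets of $\PN$ disjoint from $A$. If
$|A|,|\cL|<\fp$, then there are clopen sets $U_1,U_2,\dots$ such that $A\sub\liminf_nU_n$, and each
member of $\cL$ meets only finitely many sets $U_n$.
\end{lem}
\begin{proof}
List the clopen sets as $V_1,V_2,\dots$, each infinitely often. The sets $\{n:a\in V_n\}$,
$a\in A$, and $\{n:V_n\cap L=\emptyset\}$, $L\in\cL$, form a centered family. Take the subsequence
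indexed by a pseudointersection of this family.
\end{proof}

The next lemma is proved by the standard arguments against S-spaces, due to Kunen \cite{Kunen} and
Szentmikl\'ossy \cite{Szent} for $\MA$, and to Abraham and Todor\v{c}evi\'c \cite{AT, Tod11} for PID.

\begin{lem}\label{slem}
Assume $(\star)$. Consider a second countable topology on $\omega_1$, and a family $\cC$ of at most
$\aleph_1$ countable closed sets. There is an uncountable $W\sub\omega_1$ such that $W\cap C$ is
finite for all $C\in\cC$.
\end{lem}
\begin{proof}
Case 1: $\MA$ holds. Consider the pairs $(w,e)$ of finite sets $w\sub\omega_1$ and $e\sub\cC$. Let
$(w',e')\le(w,e)$ if $w\sub w'$, $e\sub e'$, and $w'\sm w$ is disjoint from $\bigcup e$. For each
$\alpha<\omega_1$ the conditions with $w\not\sub\alpha$ are dense, and for each $C\in\cC$ so are
those with $C\in e$. The union of the first coordinates in a filter meeting these dense sets is as
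required. It remains to verify the ccc.

Let $(w_i,e_i)$, $i<\omega_1$, be conditions, and $C_i=\bigcup e_i$. Thinning out, we may assume
that $w_i=w\cup v_i$, where the sets $v_i$ are pairwise disjoint and of the same size $k$, and
that $v_j\cap C_i=\emptyset$ for $i<j$. View each $v_i$ as a point in the $k$-th power of our
space. Take $j<\omega_1$ such that $\{v_i:i<j\}$ is dense in $\{v_i:i<\omega_1\}$. The tuples
disjoint from $C_j$ form an open set, which contains $v_{j+1}$. Thus, $v_i\cap C_j=\emptyset$ for
some $i<j$, and $(w_i\cup w_j,e_i\cup e_j)$ extends both conditions.

Case 2: PID holds and $\aleph_1<\fp$. Let $\cI$ consist of the countable sets having finite
intersection with each member of $\cC$. As $|\cC|<\fb$, $\cI$ is a P-ideal. The first alternative
of PID provides $W$. In the second, some uncountable $W'$ has no infinite subset in $\cI$. Take a
countable $D\sub W'$ that has infinite intersection with each member of a countable base whose
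intersection with $W'$ is uncountable. The complement of a finite union of members of $\cC$ is
open and co-countable, and thus contains such a basic set. It follows that
$\{D\sm C:C\in\cC\}$ is centered. A pseudointersection of this family, taken inside $D$, is an
infinite subset of $W'$ in $\cI$, a contradiction.
\end{proof}

The finiteness condition provided by Lemma \ref{slem} will play the role of Hausdorff's condition
in the theory of gaps and towers (compare \cite{BNC}).

\begin{thm}\label{sep}
Assume $(\star)$. Let $A,H\sub\PN$ and $|A|\le\aleph_1$. Assume that each countable subset of $A$
is disjoint from some $F_\sigma$ set containing $H$. Then $A$ is contained in an $F_\sigma$ set
disjoint from $H$.
\end{thm}
\begin{proof}
Write $A=\{a_\alpha:\alpha<\omega_1\}$, possibly with repetitions. For each $\beta<\omega_1$, take
compact sets $K_{\beta,m}$, $m\in\N$, which cover $H$ and contain no $a_\alpha$ with
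$\alpha\le\beta$. Give $\omega_1$ the second countable topology generated by the sets
$\{\beta:K_{\beta,m}\cap U=\emptyset\}$, for $m\in\N$ and clopen $U$. Each set
$$C_{\alpha,m}=\{\beta:a_\alpha\in K_{\beta,m}\}$$
is closed in this topology, and is contained in $\alpha$. By Lemma \ref{slem}, there is an
uncountable $W\sub\omega_1$ such that all numbers $g_\alpha(m)=|W\cap C_{\alpha,m}|$ are finite.

As $\aleph_1<\fb$, the set $A$ is a countable union of sets of the form
$$A_g=\{a_\alpha:g_\alpha(m)<g(m)\text{ for all }m\},\qquad g\in\N^\N.$$
Fix $g$. Let $\cL$ be the family of all sets $\bigcap_{\beta\in w}K_{\beta,m}$, where $m\in\N$,
$w\sub W$, and $|w|=g(m)$. These are at most $\aleph_1$ compact sets, all disjoint from $A_g$. They
cover $H$: As $W$ is uncountable, for each point of $H$ there is $m$ such that the point belongs to
$K_{\beta,m}$ for infinitely many $\beta\in W$. By Lemma \ref{plem}, $A_g$ is contained in an
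$F_\sigma$ set disjoint from $\bigcup\cL$, and thus from $H$.
\end{proof}

\subsection{From separation to covers}

Given sets $U_1,U_2,\dots$, say that an infinite $c\sub\N$ \emph{converges on $Z$} if each point of
$Z$ belongs to $U_n$ for all but finitely many $n\in c$.

\begin{lem}\label{fan}
Assume $(\star)$. Let $U_1,U_2,\dots$ be open subsets of a $\gamma$-space $Z$, and $A$ be a
nonempty family of at most $\aleph_1$ sets converging on $Z$. Some set converging on $Z$ has
infinite intersection with every member of $A$.
\end{lem}
\begin{proof}
For finite $F\sub Z$, let $x_F=\{n:F\sub U_n\}$. Let $H$ be the set of all $v\sub\N$ such that
$v\cap x_F$ is finite for some $F$. Then $H\cap A=\emptyset$.

We claim that for each nonempty $F_\sigma$ set $C\sub\PN$ disjoint from $H$, there is a set $c$
converging on $Z$ that has infinite intersection with every member of $C$. Present $C$ as an
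increasing union of nonempty compact sets $C_k$. Let $\Sigma_k$ be the family of finite sets
$s\sub\{k,k+1,\dots\}$ that meet every member of $C_k$. For each $F$, the open sets
$\{v:n\in v\}$, with $k\le n\in x_F$, cover $C_k$. By compactness, $x_F$ has a subset in
$\Sigma_k$. This shows that
$$\Bigl\{\bigcap_{n\in s}U_n:s\in\Sigma_k\Bigr\}$$
is an $\omega$-cover of $Z$. Pick $s_k\in\Sigma_k$ with $Z\sub\liminf_k\bigcap_{n\in s_k}U_n$. The
set $c=\bigcup_ks_k$ is as claimed.

Apply the claim to a countable nonempty $C\sub A$. The $F_\sigma$ set
$\{v:v\cap c\text{ is finite}\}$ is disjoint from $C$. It contains $H$, since $c\as x_F$ for all
$F$. By Theorem \ref{sep}, the entire set $A$ is contained in an $F_\sigma$ set disjoint from $H$.
Apply the claim to that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
By Jordan's Theorem, we may assume that $Z=\bigcup_{\alpha<\omega_1}Z_\alpha$ is an increasing
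union of $\gamma$-spaces. By (c), it suffices to consider a countable $\omega$-cover of $Z$. List it
as $U_1,U_2,\dots$, each member infinitely often. For each $\beta<\omega_1$, take a set $b_\beta$
converging on $Z_\beta$.

By induction on $\alpha<\omega_1$, we choose sets $c_\alpha$ converging on $Z_\alpha$ such that
$$b_\beta\cap\bigcap_{\xi\in e}c_\xi\text{ is infinite, for all $\beta<\omega_1$ and all finite }e\sub\beta+1.$$
At step $\alpha$, the sets $b_\beta\cap\bigcap_{\xi\in e}c_\xi$, for $\beta\ge\alpha$ and finite
$e\sub\alpha$, are infinite and converge on $Z_\alpha$. There are at most $\aleph_1$ of them, and
Lemma \ref{fan} provides $c_\alpha$.

The family $\{c_\alpha:\alpha<\omega_1\}$ is centered. As $\aleph_1<\fp$, it has a
pseudointersection. This set converges on each $Z_\alpha$, and thus on $Z$.
\end{proof}

To treat nonmetrizable factors, we use Theorem \ref{sep} once more.

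\begin{lem}\label{lind}
Assume $(\star)$. If $Z$ is a Hurewicz space, $A\sub\PN$, and $|A|\le\aleph_1$, then $Z\x A$ is
Lindel\"of.
\end{lem}
\begin{proof}
Let $\cW$ be a family of open subsets of $Z\x\PN$ covering $Z\x A$. Let $H$ be the projection of
$(Z\x\PN)\sm\bigcup\cW$ to $\PN$. Then $H$ is disjoint from $A$, and by (d) it is Hurewicz. The
complement of a countable subset of $A$ is a $G_\delta$ set containing $H$. Thus, by (d), Theorem
\ref{sep} applies, and $A$ is covered by compact sets $C_1,C_2,\dots$ disjoint from $H$. Each
$Z\x C_n$ is Lindel\"of, and is covered by $\cW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Let $Z$ be a $\gamma$-space and $|A|=\aleph_1$. For each $k$, $Z^k$ is Hurewicz, and by Lemma
\ref{lind}, $Z^k\x A^k$ is Lindel\"of. The space $Z\x A$ is the union of a chain of $\aleph_1$
spaces $Z\x A_\alpha$ with $A_\alpha$ countable. Apply (b) and Theorem \ref{lin}.
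\end{proof}

\section{Productively $\gamma$-sets from unbounded towers}\label{towsec}

Galvin and Miller \cite{GM} constructed, from $\fp=\fc$, a tower $T$ such that $T\cup\Fin$ is a
$\gamma$-set. The Orenshtein--Tsaban Theorem shows that, for a tower of cardinality $\fp$,
unboundedness is all that is needed. The proof of productivity in \cite[Theorem 2.8]{MTZ} uses the
countability of the initial segments of $T$, and its authors explain why it does not extend to
longer towers. Szewczak and W\l{}udecka \cite[Theorem 4.1]{SW} proved, for sets of reals and
assuming that $\fp$-generalized towers exist, that all $\fp$-generalized tower sets are
productively $\gamma$ if, and only if, all sets of cardinality less than $\fp$ are.

We need a version of their reduction for a single tower and an arbitrary second factor. For sets of
reals $Z$, the implication $(2)\Rightarrow(1)$ below is contained in \cite[Lemma 4.3]{SW}. Our
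proof of this implication follows the scheme of \cite{OT, OST, SW}. No additional axiom is used.

\begin{thm}\label{tower}
Let $T$ be an unbounded tower of cardinality $\fp$. For each space $Z$, the following assertions
are equivalent:
\begin{enumerate}
\item $Z\x(T\cup\Fin)$ is a $\gamma$-space.
\item $Z\x A$ is a $\gamma$-space for each set of reals $A$ with $|A|<\fp$.
\end{enumerate}
\end{thm}

We first show that, below $\fp$, only the cardinality of $A$ matters.

\begin{lem}\label{card}
Let $A,B\sub\PN$ and $|B|\le|A|<\fp$. If $Z\x A$ is a $\gamma$-space, then so is $Z\x B$.
\end{lem}
\begin{proof}
Let $\varphi:A\to B$ be any surjection. For each $i\in\N$, apply Lemma \ref{plem} to the set
$\{a\in A:i\in\varphi(a)\}$ and the singletons of the other points of $A$. We obtain clopen sets
$U^i_n$, and for each $a\in A$ a function $t_a\in\N^\N$, such that
$$a\in U^i_n\iff i\in\varphi(a),\qquad\text{for all }n\ge t_a(i).$$
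Let $g$ eventually dominate all functions $t_a$. Let $A_m$ be the set of all $a\in A$ such that,
for each $i$, the truth value of $a\in U^i_n$ is the same for all $n\ge g(i)+m$. The sets $A_m$ are
closed in $A$, increase to $A$, and $\varphi$ is continuous on each of them. Thus, $Z\x B$ is the
increasing union of the $\gamma$-spaces $Z\x\varphi[A_m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Let $T=\{x_\alpha:\alpha<\fp\}$, and $X_\alpha=\{x_\beta:\beta<\alpha\}\cup\Fin$ for $\alpha<\fp$.

$(1)\Rightarrow(2)$: For each infinite cardinal $\kappa<\fp$, the set $\{x\in T:x_\kappa\as x\}$ is
$F_\sigma$ in $T\cup\Fin$ and has cardinality $\kappa$. Apply (b) and Lemma \ref{card}.

$(2)\Rightarrow(1)$: Consider an $\omega$-cover of $Z\x(T\cup\Fin)$. Refining it, we may assume
that its members are boxes $U\x V$, with $U$ open in $Z$ and $V$ open in $\PN$. Let $\alpha_1=0$.

Step $k$: By (2), there are boxes $U^k_n\x V^k_n$ in the cover such that
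$$Z\x X_{\alpha_k}\sub\liminf_n\,(U^k_n\x V^k_n).$$
Passing to a subsequence, we may assume that there are $k<m^k_1<m^k_2<\dots$ such that $V^k_n$
contains every set that is disjoint from the interval $(m^k_n,m^k_{n+1})$. This is the argument of
\cite[Lemma 1.2]{GM}: Given $m^k_n$, move to a box whose second factor contains
$P(\{1,\dots,m^k_n\})$, and use its openness to find $m^k_{n+1}$. An unbounded set has a member
disjoint from infinitely many of these intervals \cite[Lemma 3.1]{OT}. As
$\{x_\beta:\alpha_k<\beta<\fp\}$ is unbounded, there is such a member $x_{\alpha_{k+1}}$ with
$\alpha_{k+1}>\alpha_k$.

Let $\alpha=\sup_k\alpha_k$. As $\fp$ is regular, $\alpha<\fp$. As
$x_\alpha\as x_{\alpha_{k+1}}$, each set
$I_k=\{n:x_\alpha\cap(m^k_n,m^k_{n+1})=\emptyset\}$ is infinite. It follows that each family
$$\cW_k=\{U^j_n\x V^j_n:j\ge k,\ n\in I_j\}$$
is an $\omega$-cover of $Z\x X_\alpha$. By (2), there are $U_k\x V_k\in\cW_k$ with
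$Z\sub\liminf_kU_k$ and $X_\alpha\sub\liminf_kV_k$. Let $\beta\ge\alpha$. For all large enough $k$
we have $x_\beta\sm\{1,\dots,k\}\sub x_\alpha$. Then $x_\beta$ is disjoint from the interval
associated with $V_k$, and so $x_\beta\in V_k$. Thus,
$Z\x(T\cup\Fin)\sub\liminf_k(U_k\x V_k)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Under either hypothesis, $\fp\le\aleph_2$. If $\fp=\aleph_1$, then (2) and (3) follow from (b). If
$\fp=\aleph_2$, then $(\star)$ holds, and they follow from (b) and Theorems \ref{prod} and
\ref{lin}. In both cases, (1) follows from (2) by Theorem \ref{tower}.
\end{proof}

\section{A $\gamma$-set spoiled by $\aleph_1$ points}\label{forcesec}

In Section \ref{linsec}, only Lemma \ref{slem} required more than $\aleph_1<\fp$. We now show that
this use of a stronger axiom cannot be avoided.

\begin{thm}\label{model}
Let $\lambda>\aleph_1$ be a regular cardinal with $\lambda^{<\lambda}=\lambda$. In some ccc
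extension, $\fp=\fc=\lambda$ and there are disjoint sets $X,Y\sub\PN$ such that $X$ is a
$\gamma$-set, $|Y|=\aleph_1$, and $X$ meets the closure of every uncountable subset of $Y$.
\end{thm}

Before proving the theorem, we derive the second part of Theorem \ref{main} and the negative answer
to the first question in Problem \ref{MT}.

\begin{lem}\label{disj}
Let $X,Y\sub\PN$ be disjoint. If $X\x Y$ is a $\gamma$-set, then $Y$ is covered by countably many
compact sets disjoint from $X$.
\end{lem}
\begin{proof}
The sets $U\x(\PN\sm U)$, for clopen $U$, form an $\omega$-cover of $X\x Y$. Thus, there are clopen
sets $U_n$ with $X\sub\liminf_nU_n$ and $Y\sub\liminf_n(\PN\sm U_n)$. Take the sets
$\PN\sm\bigcup_{n\ge m}U_n$, $m\in\N$.
\end{proof}

\begin{cor}
In the model of Theorem \ref{model}:
\begin{enumerate}
\item There are unbounded towers $T$ of cardinality $\fp$, and $X\x(T\cup\Fin)$ is a $\gamma$-set
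for none of them.
\item For no uncountable set of reals $A$ with $|A|<\fp$ is $X\x A$ a $\gamma$-set.
\item There is $D\sub\R$ of cardinality $\aleph_1$ such that $X\cup D$ is not a $\gamma$-set. This
set is the union of a chain of $\aleph_1$ many $\gamma$-sets.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{disj}, $X\x Y$ is not a $\gamma$-set. Lemma \ref{card} gives (2), and Theorem
\ref{tower} gives (1). For (3), identify $\PN$ with the Cantor set in $[0,1]$, and let $D=Y+2$.
Then $X\x D$ is closed in $(X\cup D)^2$. Apply (a) and (b).
\end{proof}

As in the construction of Galvin and Miller, whenever we select a sequence from a cover, all points
added later to $X$ must respect it. The difference is that the sequence also covers all but
countably many points of $Y$, and that the later points are generic limits of earlier ones. The
main task is to prove the chain condition.

\subsection{The iteration}

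In the ground model, fix distinct $z_\alpha\in\PN$ for $\alpha<\omega_1$, and let
$Y=\{z_\alpha:\alpha<\omega_1\}$. Clopen sets are identified with their codes. We use a finite
support iteration $(\bbP_\xi,\dot\bbQ_\xi:\xi<\lambda)$, where each condition $p$ satisfies
$p\rest\xi\Vdash p(\xi)\in\dot\bbQ_\xi$. Each $\xi<\lambda$ is designated, in the ground model, as
one of the following:
\begin{itemize}
\item A \emph{centered stage}.
\item A \emph{cover stage}, with an ordinal $\delta_\xi<\omega_1$. It will add clopen sets
$U^\xi_1,U^\xi_2,\dots$.
\item A \emph{point stage}, with a number $k_\xi\in\N$. It will add points
$z_{(\xi,1)},\dots,z_{(\xi,k_\xi)}$ of $\PN$.
\end{itemize}

The set $L_\xi$ of \emph{labels} consists of the countable ordinals and the pairs $(\zeta,l)$,
where $\zeta<\xi$ is a point stage and $1\le l\le k_\zeta$. For $\delta<\omega_1$, the set
$L_\xi\sm\delta$ is obtained by deleting the ordinals smaller than $\delta$. No pair is deleted.
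For $w\in L_\xi^k$, write $z_w=(z_{w(1)},\dots,z_{w(k)})$.

The set $\cB_\xi$ of \emph{tests} consists of the clopen sets and the symbols $K^\eta_m$, where
$\eta<\xi$ is a cover stage and $m\in\N$. The symbol $K^\eta_m$ denotes the closed set
$\bigcap_{n\ge m}U^\eta_n$. A \emph{pattern} is a finite set $c\sub\{1,\dots,k\}\x\cB_\xi$. A tuple
$w\in L_\xi^k$ \emph{realizes} $c$ if $z_{w(l)}\in B$ for all $(l,B)\in c$.

\begin{defn}
A set $S\sub L_\xi^k$ is \emph{cofinal} if it meets $(L_\xi\sm\delta)^k$ for each
$\delta<\omega_1$. It is \emph{rich} if it is nonempty, and for each pattern realized by a member
of $S$, the members of $S$ realizing this pattern form a cofinal set.
\end{defn}

In the extension by $\bbP_\xi$, the poset $\bbQ_\xi$ has the following form.

At a centered stage, it is a poset of cardinality less than $\lambda$, presented as the union of a
sequence of centered pieces.

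At a cover stage, we are given a clopen $\omega$-cover $\cU_\xi$ of
$\{z_a:a\in L_\xi\sm\delta_\xi\}$. The conditions are the pairs $(s,f)$, where $s$ is a finite
sequence of members of $\cU_\xi$ and $f\sub L_\xi\sm\delta_\xi$ is finite. We let
$(s',f')\le(s,f)$ if $s'$ extends $s$, $f\sub f'$, and $z_a\in s'(n)$ for all $a\in f$ and
$|s|<n\le|s'|$. The generic sequence is $U^\xi_1,U^\xi_2,\dots$.

At a point stage, we are given a rich set $S_\xi\sub L_\xi^{k_\xi}$. The conditions are the
patterns realized by members of $S_\xi$, ordered by reverse inclusion. A pattern realized by $w$
can be extended by clopen tests specifying any finite number of digits of $z_w$. Thus, for each
$l$, there is a unique point lying in all clopen sets $B$ such that $(l,B)$ belongs to a pattern in
the generic filter. This point is $z_{(\xi,l)}$.

The following lemmas hold for all iterations of this form.

\begin{lem}\label{generic}
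Let $\zeta$ be a point stage and $\eta$ be a cover stage. In the generic extension:
\begin{enumerate}
\item The tuple $((\zeta,1),\dots,(\zeta,k_\zeta))$ realizes each pattern in the generic filter at
stage $\zeta$, and its tuple of points lies in the closure of $\{z_w:w\in S_\zeta\}$.
\item $z_a\in\liminf_nU^\eta_n$ for each label $a$ that is not an ordinal smaller than $\delta_\eta$.
\item $z_{(\zeta,l)}\notin Y$ for all $l$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $c$ be in the generic filter. For each $n$, some extension of $c$ in the filter specifies
the first $n$ digits of each new point, and this extension is realized in $S_\zeta$. Thus, the new
tuple of points is a limit of tuples $z_w$ with $w\in S_\zeta$ realizing $c$. All tests are closed.

(2) For $a\in L_\eta$, this follows by genericity at stage $\eta$. For $a=(\zeta,l)$ with
$\zeta>\eta$, use induction on $\zeta$. By richness, each condition $c\in\bbQ_\zeta$ is realized by
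some $w\in S_\zeta$ with entries in $L_\zeta\sm\delta_\eta$. Then $z_{w(l)}\in K^\eta_m$ for some
$m$, and $c\cup\{(l,K^\eta_m)\}$ is a condition. Apply genericity and (1).

(3) Use induction on $\zeta$. Given $\alpha<\omega_1$ and $c\in\bbQ_\zeta$, take $w\in S_\zeta$
realizing $c$, with entries in $L_\zeta\sm(\alpha+1)$. Then $z_{w(l)}\ne z_\alpha$, and $c$ can be
extended by a clopen test separating these points.
\end{proof}

\subsection{The chain condition}

\begin{defn}
A \emph{record} for $p\in\bbP_\xi$ consists of a finite set $d\sub\xi$ containing the support of
$p$, and the following ground model objects for each $\zeta\in d$:
\begin{enumerate}
\item For a centered stage, a number $n_\zeta$ such that $p\rest\zeta$ forces $p(\zeta)$ into the
$n_\zeta$-th centered piece.
\item For a cover stage, a pair $(s_\zeta,f_\zeta)$ such that $p\rest\zeta$ forces
$p(\zeta)=(s_\zeta,f_\zeta)$.
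\item For a point stage, a pattern $c_\zeta$ and a tuple $w_\zeta$ such that $p\rest\zeta$ forces
that $p(\zeta)=c_\zeta$, $w_\zeta\in\dot S_\zeta$, and $w_\zeta$ realizes $c_\zeta$. All stages
mentioned in the tests of $c_\zeta$ or in the entries of $w_\zeta$ must belong to $d$.
\end{enumerate}
The \emph{labels of the record} are the countable ordinals and the labels $(\zeta,l)$ with
$\zeta\in d$. Their \emph{shadows} are the countable ordinals defined recursively by
$$\sigma(\alpha)=\alpha,\qquad\sigma(\zeta,l)=\sigma(w_\zeta(l)).$$
\end{defn}

\begin{lem}\label{records}
Let $p\in\bbP_\xi$, $e\sub\xi$ be finite, and $\delta<\omega_1$. Some extension of $p$ has a record
with $e\sub d$, in which the shadows of all pairs $(\zeta,l)$ are at least $\delta$.
\end{lem}
\begin{proof}
Use induction on $\xi$. The limit case follows since supports are finite. For $\xi=\zeta+1$, extend
$p\rest\zeta$ to decide the objects required at $\zeta$. If $\zeta$ is a point stage, use richness
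to have the entries of $w_\zeta$ in $L_\zeta\sm\delta$. Add the stages mentioned in these objects
to $e\cap\zeta$, and apply the inductive hypothesis.
\end{proof}

Let $p,q\in\bbP_\xi$ be conditions with records, which we distinguish by superscripts. Let $a$ be a
label of the record of $q$, and $y=z_{\sigma^q(a)}$. We say that $a$ \emph{fits} a test $B$ if one
of the following holds:
\begin{itemize}
\item $B$ is clopen and $y\in B$.
\item $B=K^\eta_m$, where $\eta\in d^p$, $\sigma^q(a)\ge\delta_\eta$, and $y\in s^p_\eta(n)$ for all
$n$ with $m\le n\le|s^p_\eta|$.
\end{itemize}
This relation depends on $a$ only through its shadow.

\begin{lem}\label{amalg}
Assume that $n^p_\zeta=n^q_\zeta$ and $s^p_\zeta=s^q_\zeta$ for the centered and the cover stages
$\zeta\in d^p\cap d^q$, respectively. Assume also that $(\zeta,l)$ fits $B$ for each point stage
$\zeta\in d^p\cap d^q$ and each $(l,B)\in c^p_\zeta$. Let $R$ be a finite set of pairs $(a,B)$ such
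that $a$ fits $B$. Then some $r\le p,q$ forces $z_a\in B$ for all $(a,B)\in R$.
\end{lem}
\begin{proof}
Add to $R$ the pairs $((\zeta,l),B)$ mentioned in the assumption, and close it under the following
rules:
\begin{itemize}
\item[(i)] If $((\zeta,l),B)\in R$, then $(w^q_\zeta(l),B)\in R$.
\item[(ii)] If $(a,K^\eta_m)\in R$, then $(a,s^p_\eta(n))\in R$ for $m\le n\le|s^p_\eta|$.
\end{itemize}
The set $R$ remains finite, and still consists of fitting pairs. We define $r$, with support in
$d^p\cup d^q$, by recursion. The inductive hypothesis at $\zeta$ is that $r\rest\zeta$ extends
$p\rest\zeta$ and $q\rest\zeta$, and forces $z_a\in B$ for all
$(a,B)\in R\cap(L_\zeta\x\cB_\zeta)$. It holds at $0$ and is preserved at limits.

Case 1: $\zeta\in d^p\cap d^q$ is a centered stage. Let $r(\zeta)$ name a common extension of
$p(\zeta)$ and $q(\zeta)$.

Case 2: $\zeta\in d^p$ is a cover stage. Let $f$ be the set of all $a\in L_\zeta$ such that
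$(a,K^\zeta_m)\in R$ for some $m$. By the definition of fitting, $f\sub L_\zeta\sm\delta_\zeta$. Let
$$r(\zeta)=(s^p_\zeta,\ f^p_\zeta\cup f^q_\zeta\cup f),$$
omitting $f^q_\zeta$ if $\zeta\notin d^q$. Let $(a,K^\zeta_m)\in R$ with $a\in L_\zeta$. Then
$z_a\in U^\zeta_n$ is forced for $n>|s^p_\zeta|$ since $a\in f$, and for $m\le n\le|s^p_\zeta|$ by
(ii) and the inductive hypothesis.

Case 3: $\zeta\in d^q$ is a point stage. Let
$$r(\zeta)=c^q_\zeta\cup\{(l,B):((\zeta,l),B)\in R,\ B\in\cB_\zeta\}.$$
By (i) and the inductive hypothesis, $r\rest\zeta$ forces that $w^q_\zeta$, a member of
$\dot S_\zeta$, realizes this pattern. Thus, $r(\zeta)$ is a condition. It contains $c^p_\zeta$ if
$\zeta\in d^p$. The inductive hypothesis at $\zeta+1$ follows from Lemma \ref{generic}(1).

In the remaining cases, $\zeta$ belongs to at most one of $d^p$ and $d^q$, and no member of $R$
involves a label or a test introduced at $\zeta$. Let $r(\zeta)$ be $p(\zeta)$ if $\zeta\in d^p$,
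and $q(\zeta)$ otherwise.
\end{proof}

\begin{cor}\label{shadow}
Let $a$ be a label of a record for $q$, and $U$ be clopen. If $q\Vdash z_a\in U$, then
$z_{\sigma(a)}\in U$.
\end{cor}
\begin{proof}
Otherwise, apply Lemma \ref{amalg} with the trivial condition $p$, $d^p=\emptyset$, and
$R=\{(a,\PN\sm U)\}$.
\end{proof}

The next lemma is a hereditary Lindel\"of property for the topology generated by the tests.

\begin{lem}\label{pair}
Fix $k\ge0$. For $i<\omega_1$, let $p_i\in\bbP_\xi$ force that the tuple $u_i\in L_\xi^k$ realizes
the pattern $c_i$. There are $i<j$ and $r\le p_i,p_j$ forcing that $u_j$ realizes $c_i$. In
particular, $\bbP_\xi$ is ccc.
\end{lem}
\begin{proof}
By Lemma \ref{records}, we may assume that each $p_i$ has a record whose set $d^i$ contains all
stages mentioned in $u_i$ and $c_i$, and in which the shadows $\sigma^i(\zeta,l)$ are at least $i$.
Restrict attention to an uncountable set of indices $i$ for which the sets $d^i$ form a
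$\Delta$-system with root $d$, and $n^i_\zeta$ and $s^i_\zeta$ do not depend on $i$ for $\zeta\in d$.

For each point stage $\zeta\in d$, append the labels $(\zeta,1),\dots,(\zeta,k_\zeta)$ to $u_i$,
and add to $c_i$ the tests of $c^i_\zeta$, at the appended coordinates. By Lemma
\ref{generic}(1), $p_i$ still forces that $u_i$ realizes $c_i$. Thinning out further, we arrange the
following:
\begin{enumerate}
\item There is $N$ such that, for all $i$, the clopen sets occurring in $c_i$ or in the sequences
$s^i_\eta$, $\eta\in d^i$, depend only on the first $N$ digits.
\item For each coordinate $l$, the first $N$ digits of $z_{\sigma^i(u_i(l))}$ do not depend on $i$.
\item For each coordinate $l$, the labels $u_i(l)$ are all equal to one ordinal, or are pairwise
distinct ordinals, or are all pairs.
\end{enumerate}
Call $l$ \emph{constant} in the first case of (3). In the other two cases, the shadows
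$\sigma^i(u_i(l))$ tend to $\omega_1$ with $i$.

Fix $i$. Take $j>i$ such that $\sigma^j(u_j(l))\ge\delta_\eta$ for all nonconstant $l$ and all
cover stages $\eta\in d^i$. Let $p=p_i$ and $q=p_j$. We claim that $u_j(l)$ fits $B$ whenever
$(l,B)\in c_i$ and $l$ is nonconstant. If $B$ is clopen, this follows from Corollary \ref{shadow}
for $p_i$, together with (1) and (2). If $B=K^\eta_m$, then $\eta\in d^i$, and $p_i$ forces
$z_{u_i(l)}\in s^i_\eta(n)$ for $m\le n\le|s^i_\eta|$. The same argument applies to these clopen
sets, and the shadow is large enough by the choice of $j$.

The appended coordinates are nonconstant, so the assumptions of Lemma \ref{amalg} hold. Thus, some
$r\le p_i,p_j$ forces $z_{u_j(l)}\in B$ for all $(l,B)\in c_i$ with $l$ nonconstant. For constant
$l$ we have $u_j(l)=u_i(l)$, and this is already forced by $p_i$. The case $k=0$ gives the ccc.
\end{proof}

\begin{lem}\label{rich}
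In the extension by $\bbP_\xi$, each cofinal set $S\sub L_\xi^k$ has a rich subset.
\end{lem}
\begin{proof}
Call a pattern $c$ \emph{thin} if there is $\delta(c)<\omega_1$ such that no member of
$S\cap(L_\xi\sm\delta(c))^k$ realizes $c$. There is $\delta<\omega_1$ such that no member of
$S'=S\cap(L_\xi\sm\delta)^k$ realizes a thin pattern. Indeed, otherwise we can choose, by recursion
on $j<\omega_1$, a tuple $u_j\in S$ with entries in $L_\xi\sm\sup_{i<j}\delta(c_i)$, realizing a
thin pattern $c_j$. Then $u_j$ does not realize $c_i$ for $i<j$. Below a condition forcing that a
name for this sequence has these properties, take conditions $p_i$ deciding $u_i$ and $c_i$. They
contradict Lemma \ref{pair}.

The set $S'$ is nonempty. A pattern realized in $S'$ is not thin, so its realizations in $S$, and
thus in $S'$, form a cofinal set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
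The iteration is ccc, all iterands have cardinality less than $\lambda$, and
$\lambda^{<\lambda}=\lambda$. Thus, the usual bookkeeping arranges the following for all objects of
the final model.
\begin{enumerate}
\item For each centered family of fewer than $\lambda$ subsets of $\N$, a pseudointersection is
added at some centered stage, by the standard $\sigma$-centered poset.
\item For each $\delta<\omega_1$ and each clopen $\omega$-cover $\cU$ of
$\{z_a:a\in L_\lambda\sm\delta\}$, there is a cover stage $\eta$ with $\delta_\eta=\delta$ and
$\cU_\eta=\cU$.
\item For each cofinal $S\sub L_\lambda^k$ with $|S|\le\aleph_1$, there is a point stage $\zeta$
with $k_\zeta=k$ and $S_\zeta\sub S$. Here we use Lemma \ref{rich}.
\end{enumerate}
When the bookkeeping presents an object that is not of the required kind, we use instead the
trivial poset, the cover $\{\PN\}$, or a rich subset of
$\{(\alpha,\dots,\alpha):\alpha<\omega_1\}$, respectively.

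In the final model, $\fp=\fc=\lambda$. Let $X$ be the set of all points $z_{(\zeta,l)}$. By Lemma
\ref{generic}(3), $X\cap Y=\emptyset$. By (3) and Lemma \ref{generic}(1), for each cofinal
$S\sub L_\lambda^k$ with $|S|\le\aleph_1$, the closure of $\{z_w:w\in S\}$ meets $X^k$. For $k=1$,
this shows that $X$ meets the closure of each uncountable subset of $Y$.

It remains to show that $X$ is a $\gamma$-set. It suffices to consider an $\omega$-cover $\cU$ of
$X$ by clopen subsets of $\PN$. Suppose that for each $\delta<\omega_1$, some finite subset of
$\{z_a:a\in L_\lambda\sm\delta\}$ lies in no member of $\cU$. Uncountably many of these finite sets
have the same size $k$. Thus, there is a cofinal $S\sub L_\lambda^k$, with $|S|\le\aleph_1$, such
that all tuples $z_w$, $w\in S$, lie in the closed set
$$\PN^k\sm\bigcup_{U\in\cU}U^k.$$
Then this set meets $X^k$, a contradiction. Hence, (2) applies to $\cU$ and some $\delta$. By Lemma
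\ref{generic}(2), $X\sub\liminf_nU^\eta_n$ for the corresponding stage $\eta$.
\end{proof}

\subsection{Martin's Axiom with a large continuum}

One may hope to remove the assumption $\fp=\aleph_2$ from Theorem \ref{main} by using the full
Martin's Axiom. Granted a measurable cardinal, this is impossible. Here the chain condition comes
from a saturated ideal.

\begin{thm}\label{meas}
Let $\kappa$ be a measurable cardinal. In each ccc extension satisfying Martin's Axiom and
$\kappa<\fc$, assertions (1)--(3) of Theorem \ref{main} all fail.
\end{thm}
\begin{proof}
Let $\cD$ be a normal measure on $\kappa$ in the ground model, and work in the extension. By the
ccc, each countable family of members of $\cD$ has a common subset in $\cD$. For $k\ge1$, call
$S\sub[\kappa]^k$ \emph{null} if it is disjoint from $[E]^k$ for some $E\in\cD$. By Rowbottom's
Theorem, the null sets of the ground model form there a $\kappa$-complete maximal ideal. By
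Prikry's Theorem, such an ideal generates a $\kappa$-complete $\sigma$-saturated ideal in each ccc
extension \cite[Chapters 10 and 22]{Jech}. Thus, a family of non-null sets with pairwise null
intersections is countable.

Fix a set $Y=\{y_\alpha:\alpha<\kappa\}\sub\PN$ of distinct points, and write
$Y_E=\{y_\alpha:\alpha\in E\}$. We construct increasing sequences $X_\xi$ and $\cK_\xi$,
$\xi<\fc$, of sets of cardinality at most $\kappa+|\xi|$, taking unions at limits. Each member of
$\cK_\xi$ will be an $F_\sigma$ set containing $X_\xi\cup Y_E$ for some $E\in\cD$. Let
$X_0=\emptyset$ and $\cK_0=\{\PN\sm\{y\}:y\in Y\}$.

New points are provided by the following observation. Let $S\sub[\kappa]^k$ be non-null, and
$\varphi(s)\in(X_\xi\cup Y_s)^n$ for each $s\in S$. Then the closure of $\varphi[S]$ meets
$(\bigcap\cK_\xi)^n$. Indeed, the compact subsets of this closure with non-null preimage, ordered by
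inclusion, form a ccc poset. For $K\in\cK_\xi$ we have $\varphi(s)\in K^n$ outside a null set, so
the conditions contained in $K^n$ are dense. By Martin's Axiom, some filter meets all these dense
sets. By compactness, its intersection is nonempty.

At each step we consider one compact set or one family of clopen sets, so that all are eventually
considered. For a compact set $C$ with $\{\alpha:y_\alpha\in C\}$ non-null, add to $X_\xi$ a point
of $C\cap\bigcap\cK_\xi$. For a clopen $\omega$-cover $\cU$ of $X_\xi$, there are two cases. For
any other object, add nothing.

Case 1: $\cU$ is an $\omega$-cover of $X_\xi\cup Y_E$ for some $E\in\cD$. This set has cardinality
less than $\fp=\fc$, and is thus contained in $\liminf_nU_n$ for some $U_n\in\cU$. Add
$\liminf_nU_n$ to $\cK_\xi$.

Case 2: There is no such $E$. For $k,n\ge1$, let $S_{k,n}$ be the set of all $s\in[\kappa]^k$ such
that some $\varphi(s)\in(X_\xi\cup Y_s)^n$ lies outside $\bigcup_{U\in\cU}U^n$. If all sets
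$S_{k,n}$ were null, one $E\in\cD$ would witness this for all of them, and Case 1 would hold.
Applying the observation to a non-null $S_{k,n}$, we obtain finitely many points of
$\bigcap\cK_\xi$ that lie together in no member of $\cU$. Add them to $X_\xi$.

Let $X=\bigcup_\xi X_\xi$. It is contained in each member of each $\cK_\xi$. Thus, $X$ is disjoint
from $Y$. Each clopen $\omega$-cover of $X$ fell under Case 1, and so $X$ is a $\gamma$-set. Among
countably many compact sets covering $Y$, one has a non-null trace on $Y$, and thus meets $X$. By
Lemma \ref{disj}, $X\x Y$ is not a $\gamma$-set. Hence (2) fails, and by Theorem \ref{tower} so
does (1). Finally, (3) would imply, by induction on $|A|$, that $X\x A$ is a $\gamma$-set for all
$A\sub Y$.
\end{proof}

\section{Function spaces and topological groups}\label{appsec}

Let $C_p(X)$ be the space of continuous real-valued functions on $X$, with the topology of
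pointwise convergence. It is Fr\'echet--Urysohn if, and only if, $X$ is a $\gamma$-space \cite{GN}.
Jordan \cite{Jor07} observed that if $C_p(X)$ is productively Fr\'echet--Urysohn, then $X$ is
productively $\gamma$. He also proved that $C_p(X)$ is not productively Fr\'echet--Urysohn for any
uncountable set of reals $X$ with $|X|<\fb$ \cite[Theorem 34]{Jor07}.

Miller, Tsaban, and Zdomskyy \cite[Problem 2.13]{MTZ} ask whether the converse of Jordan's
observation can fail for a set of reals. By Theorem \ref{prod}, it can.

\begin{cor}
Assume $\MA$. For each set of reals $X$ of cardinality $\aleph_1$, the set $X$ is productively
$\gamma$, but $C_p(X)$ is not productively Fr\'echet--Urysohn.\qed
\end{cor}

The method of \cite[Section 5]{OT} turns our sets into groups.

\begin{cor}
Assume Martin's Axiom and $\fc=\aleph_2$. There is a productively $\gamma$ subgroup of $\R$ of
cardinality continuum.
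\end{cor}
\begin{proof}
Here $\fp=\fb=\fc$, and by Theorem \ref{main} there is a productively $\gamma$ set $X\sub\R$ of
cardinality $\fc$. Productively $\gamma$ spaces include the finite ones, and are preserved by finite
products, continuous images, and, by Jordan's Theorem, countable increasing unions. The group
generated by $X$ is the increasing union of the images of the spaces $(\{-1,0,1\}\x X)^n$ under the
maps $(\epsilon_i,x_i)_{i\le n}\mapsto\sum_{i\le n}\epsilon_ix_i$.
\end{proof}

Assertion (1) of Theorem \ref{main} holds if $\fp=\fb=\aleph_1$ \cite{MTZ}. We have shown that it is
independent of $\fp=\fb=\aleph_2$, and that it may fail for arbitrarily large values of $\fp=\fb$.
Our methods do not decide whether it may also hold for these values.

\begin{prob}
Is it consistent that $\aleph_2<\fp=\fb$, and $T\cup\Fin$ is productively $\gamma$ for each
unbounded tower $T$ of cardinality $\fp$?
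\end{prob}

\begin{thebibliography}{99}

\bibitem{AT} U. Abraham and S. Todor\v{c}evi\'c,
\emph{Partition properties of $\omega_1$ compatible with CH},
Fundamenta Mathematicae \textbf{152} (1997), 165--181.

\bibitem{Blass} A. Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: \textbf{Handbook of Set Theory} (M. Foreman and A. Kanamori, eds.), Springer, 2010, 395--489.

\bibitem{BNC} P. Borodulin-Nadzieja and D. Chodounsk\'y,
\emph{Hausdorff gaps and towers in $\mathcal{P}(\omega)/\mathrm{Fin}$},
Fundamenta Mathematicae \textbf{229} (2015), 197--229.

\bibitem{GM} F. Galvin and A. Miller,
\emph{$\gamma$-sets and other singular sets of real numbers},
Topology and its Applications \textbf{17} (1984), 145--155.

\bibitem{GN} J. Gerlits and Zs. Nagy,
\emph{Some properties of $C(X)$, I},
Topology and its Applications \textbf{14} (1982), 151--161.

\bibitem{Jech} T. Jech,
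\textbf{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jor07} F. Jordan,
\emph{Productive local properties of function spaces},
Topology and its Applications \textbf{154} (2007), 870--883.

\bibitem{Jor08} F. Jordan,
\emph{There are no hereditary productive $\gamma$-spaces},
Topology and its Applications \textbf{155} (2008), 1786--1791.

\bibitem{JMSS} W. Just, A. Miller, M. Scheepers, and P. Szeptycki,
\emph{The combinatorics of open covers II},
Topology and its Applications \textbf{73} (1996), 241--266.

\bibitem{Kunen} K. Kunen,
\emph{Strong S and L spaces under MA},
in: \textbf{Set-Theoretic Topology} (G. Reed, ed.), Academic Press, 1977, 265--268.

\bibitem{MTZ} A. Miller, B. Tsaban, and L. Zdomskyy,
\emph{Selective covering properties of product spaces, II: $\gamma$ spaces},
Transactions of the American Mathematical Society \textbf{368} (2016), 2865--2889.

\bibitem{OT} T. Orenshtein and B. Tsaban,
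\emph{Linear $\sigma$-additivity and some applications},
Transactions of the American Mathematical Society \textbf{363} (2011), 3621--3637.

\bibitem{OST} A. Osipov, P. Szewczak, and B. Tsaban,
\emph{Strongly sequentially separable function spaces, via selection principles},
Topology and its Applications \textbf{270} (2020), 106942.

\bibitem{Szent} Z. Szentmikl\'ossy,
\emph{S-spaces and L-spaces under Martin's axiom},
Colloquia Mathematica Societatis J\'anos Bolyai \textbf{23} (1980), 1139--1145.

\bibitem{SW} P. Szewczak and M. W\l{}udecka,
\emph{Unbounded towers and products},
Annals of Pure and Applied Logic \textbf{172} (2021), 102900.

\bibitem{Tod00} S. Todor\v{c}evi\'c,
\emph{A dichotomy for P-ideals of countable sets},
Fundamenta Mathematicae \textbf{166} (2000), 251--267.

\bibitem{Tod11} S. Todor\v{c}evi\'c,
\emph{Combinatorial dichotomies in set theory},
Bulletin of Symbolic Logic \textbf{17} (2011), 1--72.

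\bibitem{OPiT} B. Tsaban,
\emph{Selection principles and special sets of reals},
in: \textbf{Open Problems in Topology II} (E. Pearl, ed.), Elsevier, 2007, 91--108.
Updated version: arXiv:math/0609601.

\end{thebibliography}

\end{document}
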